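\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\newtheorem*{clm}{Claim}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\Code}{\mathrm{Code}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\lepr}{\leq_{\mathrm{pr}}}
\newcommand{\eqpr}{\equiv_{\mathrm{pr}}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bD}{\boldsymbol{\Delta}}

\title{The Coding Lemma without real quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

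\maketitle

\begin{abstract}
Assume $\AD$. By Moschovakis' Coding Lemma, every set of ordinals below the length of a prewellordering is, in the codes, $\bS^1_1$ relative to that prewellordering. We show that the real quantifier can be eliminated. Relative to one fixed real, a Turing machine decides membership in the set by asking finitely many questions about the prewellordering. So the set of codes is a countable union of finite Boolean combinations of clopen sets and continuous preimages of the prewellordering.

It follows that the prewellordering ordinal $\delta(\Gamma)$ is a cardinal whenever $\Gamma$ is closed under countable unions and finite intersections, and that Martin classes satisfy the Coding Lemma for sets of ordinals. The results come from a selection theorem which also implies the usual and the uniform Coding Lemmas.
\end{abstract}

\section{Introduction}

Under the Axiom of Determinacy, sets of ordinals are studied through their codes. Given a norm $\varphi:P\to\gamma$, where $P\subseteq\RR$, and given $B\subseteq\gamma^k$, let
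\[ \Code_\varphi(B)=\{(w_0,\ldots,w_{k-1})\in P^k\mid(\varphi(w_0),\ldots,\varphi(w_{k-1}))\in B\}. \]
The general bound on the complexity of this set is the Coding Lemma of Moschovakis (\cite{mos70}, \cite[\S7D]{mos09}), later given a uniform version by Kechris, Kleinberg, Moschovakis and Woodin \cite{kkmw}. It says that $\Code_\varphi(B)$ is $\bS^1_1$ relative to the prewellordering. For this reason its applications concern pointclasses closed under a real quantifier. An example is Moschovakis' theorem that the projective ordinals are cardinals.

Better bounds are known for particular norms. Solovay showed that every subset of $\om_1$ is $\bP^1_1$ in the usual codes (see \cite{kechris}). Kunen showed that every subset of $\om_\om$ is a countable union of explicitly described simple sets (see \cite{solovay}), and Jackson carried such an analysis to higher projective ordinals (see \cite{jackson}). Solovay's proof depends on a boundedness theorem, and the others on partition properties and a classification of measures.

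This leaves the problem of whether the real quantifier is needed for an arbitrary norm. As far as we know the problem has remained open, although we do not know a printed formulation of it in this generality. The aim of this paper is to solve it. The relations $\leq^*_\varphi$ and $<^*_\varphi$ below are the usual norm relations, recalled in \S\ref{subsec:notation}.

\begin{tm}\label{tm:main}
Assume $\ZF+\AD$. Let $\varphi:P\to\gamma$ be any norm, let $1\leq k<\om$, and let $B\subseteq\gamma^k$. Then $\Code_\varphi(B)$ is a countable union of sets of the form
\[ C\cap f_0^{-1}[R_0]\cap\ldots\cap f_{l}^{-1}[R_{l}], \]
where $C$ is clopen, each $f_i:\RR^k\to\RR^2$ is continuous, and each $R_i$ is either $\leq^*_\varphi$ or $<^*_\varphi$.
\end{tm}

The theorem also applies to $\gamma^k\setminus B$. Thus, in the Coding Lemma for sets of ordinals, ``$\bS^1_1$ relative to the prewellordering'' can be replaced with ``$\bD^0_1$ relative to the prewellordering''. An immediate consequence is that Solovay's theorem holds for normed pointclasses with no closure under real quantifiers.

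\begin{cor}\label{cor:normed}
Let $\Gamma$ be a pointclass closed under countable unions and finite intersections, and let $\varphi:P\to\gamma$ be a $\Gamma$-norm. Then $\Code_\varphi(B)\in\Gamma$ for every $B\subseteq\gamma^k$.
\end{cor}

Moschovakis' theorem on prewellordering ordinals extends to the same classes.

\begin{cor}\label{cor:cardinal}
Let $\Gamma$ be a pointclass closed under countable unions and finite intersections. Then $\delta(\Gamma)$ is a cardinal.
\end{cor}
\begin{proof}
There is a clopen prewellordering of length $\om$. So it suffices to see that $\gamma^+\leq\delta(\Gamma)$ whenever $\gamma\geq\om$ is the length of a prewellordering of $\RR$ in $\Gamma\cap\check\Gamma$. The rank function $\varphi:\RR\to\gamma$ of this prewellordering is a $\Gamma$-norm. Let $\gamma\leq\xi<\gamma^+$, and let $B$ be a reflexive wellordering of $\gamma$ of type $\xi$. Then $\Code_\varphi(B)$ is a prewellordering of length $\xi$, with complement $\Code_\varphi(\gamma^2\setminus B)$. Both sets are in $\Gamma$ by Corollary \ref{cor:normed}.
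\end{proof}

For nonselfdual classes, finite operations are enough.

\begin{cor}
Assume also $\DC$. Let $\Gamma$ be a nonselfdual pointclass closed under finite unions and finite intersections. Then $\delta(\Gamma)$ is a cardinal.
\end{cor}
\begin{proof}
The class $\check\Gamma$ satisfies the same hypotheses, and $\delta(\check\Gamma)=\delta(\Gamma)$. By Van Wesep \cite{vanwesep}, one of $\Gamma,\check\Gamma$ fails to have the separation property. By Steel \cite{steel81}, a nonselfdual pointclass which is closed under finite unions and lacks the separation property is closed under countable unions. So Corollary \ref{cor:cardinal} applies to that class.
\end{proof}

\begin{rem}
Kunen's coding has a further feature: it assigns a subset of $\om_\om$ to every real, and for each ordinal the reals whose set contains that ordinal form a $\bD^1_3$ set. This is the feature used to prove partition properties. We do not obtain it for arbitrary norms, and we claim no new partition properties.
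\end{rem}

The outline of the proof is that of Moschovakis. Two players offer partial solutions to the coding problem, and player II tries to get further than player I. A winning strategy for I is refuted by forming the union of all of its responses. A winning strategy for II is turned into a full solution by the recursion theorem. In Moschovakis' game a partial solution is coded by a real, so the union of I's responses requires a real quantifier.

In our game a partial solution is an \emph{integer}, namely a program, and it is judged only on the countably many ordinals which have codes primitive recursive in the run. Against a fixed strategy, a player can vary the program without changing the degree of the run. So all the relevant responses concern the same ordinals, and their union is taken over the integers. Controlling the degree of a run is the idea of Martin's cone theorem \cite{martin}. Playing indices along with reals, and choosing them by the recursion theorem, comes from the study of uniformly degree invariant functions by Lachlan \cite{lachlan}, Steel \cite{steel82} and Becker \cite{becker}; see also Kihara and Montalb\'an \cite{km}.

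In \S\ref{sec:prelim} we define the programs and show how to move them between reals of the same degree. The game is analyzed in \S\ref{sec:game}. In \S\ref{sec:selection} we prove the selection theorem, Theorem \ref{tm:selection}, and deduce Theorem \ref{tm:main}. The last two sections give applications to Martin classes (\S\ref{sec:martin_classes}) and to the ultrapower by the cone measure (\S\ref{sec:cone}).

\subsection{Notation}\label{subsec:notation}

We work in $\ZF+\AD$, and use $\DC$ only where it is mentioned. We write $\RR=\om^\om$, and $x\oplus y$ for the real which interleaves $x$ and $y$. Strategies for games on $\om$ are identified with reals, through a primitive recursive coding of finite sequences.

A \emph{pointclass} is a collection of subsets of the spaces $\RR^k$ which contains the clopen sets and is closed under continuous preimages. Its dual is $\check\Gamma$, and $\delta(\Gamma)$ is the supremum of the lengths of the prewellorderings of $\RR$ in $\Gamma\cap\check\Gamma$.

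A \emph{norm} is any function $\varphi:P\to\gamma$ with $P\subseteq\RR$ and $\gamma\in\OR$. Put $\varphi(u)=\infty$ for $u\notin P$, where $\infty$ is above all ordinals, and define
\[ u\leq^*_\varphi v\iff u\in P\text{ and }\varphi(u)\leq\varphi(v),\qquad u<^*_\varphi v\iff\varphi(u)<\varphi(v). \]
We say that $\varphi$ is a \emph{$\Gamma$-norm} iff both relations are in $\Gamma$.

\section{Recursion-theoretic preliminaries}\label{sec:prelim}

\subsection{Names and programs}

Fix a standard enumeration $\left<F_e\right>_{e<\om}$ of the primitive recursive maps $\RR\to\RR$. These maps are total and continuous, which is our reason for preferring them to Turing reductions. Fix a recursive function $c$ such that
\[ F_{c(e,i)}=F_e\circ F_i. \]
Write $w\lepr x$ iff $w=F_e(x)$ for some $e$, and $x\eqpr x'$ iff $x\lepr x'\lepr x$.

\begin{dfn}
Let $\varphi:P\to\gamma$ be a norm and $x\in\RR$. An \emph{$x$-name} is an integer $n$ such that $F_n(x)\in P$. Its \emph{value} is $|n|_x=\varphi(F_n(x))$. For $\xi<\gamma$ let
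\[ D_{x,\xi}=\{(m,m')\mid m,m'\text{ are }x\text{-names and }|m|_x\leq|m'|_x\leq\xi\}. \]

A \emph{program} is an index for a Turing machine with two oracles. If $p$ is a program and $n$ is an $x$-name, then $p^x(n)$ denotes the output, if there is one, of $p$ on input $n$ with the oracles $x$ and $D_{x,|n|_x}$.
\end{dfn}

We will use Kleene's recursion theorem for programs: for each recursive $h$ there is a program $p$ which computes the same partial function as $h(p)$, for every choice of oracles. If $h$ has a further integer parameter, then $p$ can be found recursively from that parameter.

\begin{dfn}
A \emph{selection problem} for $\varphi$ is a function $Z$ which assigns a set $Z(x,\xi)\subseteq\RR$ to each $x\in\RR$ and $\xi<\gamma$, such that $Z(x,\xi)=Z(x',\xi)$ whenever $x\eqpr x'$.

Given such a $Z$, let $T_x$ be the set of all $\xi$ such that $\xi$ is the value of an $x$-name and $Z(x,\xi)$ has an element $v\lepr x$. A program $p$ is \emph{sound at $x$} iff for all $x$-names $n$ and all $e<\om$,
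\[ p^x(n)=e\implies F_e(x)\in Z(x,|n|_x). \]
The \emph{reach} $\rho_x(p)$ is the least $\xi\in T_x$ such that $p^x(n)$ is undefined for some $x$-name $n$ of value $\xi$. If there is no such $\xi$ then $\rho_x(p)=\infty$.
\end{dfn}

Note that $T_x=T_{x'}$ whenever $x\eqpr x'$. Also, soundness and reach depend only on the partial function $p^x$. For the rest of this section and the next, fix $\varphi$ and $Z$.

\subsection{Operations on programs}

\begin{lem}[Transfer]\label{lem:transfer}
There is a recursive function $t$ with the following property. Suppose that $F_i(x)=x'$ and $F_j(x')=x$, and that $p$ is sound at $x$. Then $t(p,i,j)$ is sound at $x'$, and
\[ \rho_{x'}(t(p,i,j))\geq\rho_x(p). \]
\end{lem}
\begin{proof}
For all $n,m<\om$ we have
\[ F_{c(n,i)}(x)=F_n(x')\quad\text{and}\quad F_{c(m,j)}(x')=F_m(x). \]
So if $n$ is an $x'$-name then $c(n,i)$ is an $x$-name with the same value, and for every $\xi$,
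\[ (m,m')\in D_{x,\xi}\iff(c(m,j),c(m',j))\in D_{x',\xi}. \]
The program $t(p,i,j)$, on input $n$, simulates $p$ on input $c(n,i)$. It answers questions about $x$ by computing $F_j(x')$, and questions about $D_{x,\xi}$ by the last equivalence. If the simulation returns $e$, it returns $c(e,j)$.

Thus, for an $x'$-name $n$, the computation $t(p,i,j)^{x'}(n)$ halts iff $p^x(c(n,i))$ does, and the two outputs denote the same real. Since $Z(x,\xi)=Z(x',\xi)$ for all $\xi$, and $T_x=T_{x'}$, the lemma follows.
\end{proof}

\begin{lem}[One more value]\label{lem:one_more}
Let $r$ be sound at $x$. Then there is a program $r'$, sound at $x$, such that $\rho_x(r')=\infty$ or $\rho_x(r')>\rho_x(r)$.
\end{lem}
\begin{proof}
We may assume that $\xi=\rho_x(r)<\infty$. Since $\xi\in T_x$, we can fix an $x$-name $m$ of value $\xi$, and $e$ such that $F_e(x)\in Z(x,\xi)$. For an $x$-name $n$, we have $|n|_x=\xi$ iff both $(m,n)$ and $(n,m)$ are in $D_{x,|n|_x}$. Let $r'$ make this test, return $e$ if it succeeds, and run $r$ otherwise.
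\end{proof}

This lemma is not effective, since it gives no way to find $m$ and $e$. The purpose of the game in \S\ref{sec:game} is to replace it with an effective statement.

\begin{lem}[Truncation]\label{lem:cut}
There is a recursive function $(r,m)\mapsto r|m$ such that for all $x$, all programs $r$ and all $x$-names $m,n$:
\begin{enumerate}
\item if $|n|_x<|m|_x$ then $(r|m)^x(n)\simeq r^x(n)$, and
\item if $|n|_x\geq|m|_x$ then $(r|m)^x(n)$ is undefined.
\end{enumerate}
\end{lem}
\begin{proof}
We have $|m|_x\leq|n|_x$ iff $(m,m)\in D_{x,|n|_x}$. Let $r|m$ diverge if $(m,m)$ is in its second oracle, and run $r$ otherwise.
\end{proof}

\section{The improvement game}\label{sec:game}

\begin{dfn}
The game $G=G(\varphi,Z)$ is played on $\om$ as follows:
\[ \begin{array}{c|ccccccc}
\text{I}&p&&a(0)&&a(1)&&\cdots\\ \hline
\text{II}&&q&&b(0)&&b(1)&\cdots
\end{array} \]
We regard $p,q$ as programs, and call $u=a\oplus b$ the \emph{real of the run}. Player II wins iff either
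\begin{enumerate}
\item $p$ is not sound at $u$, or
\item $q$ is sound at $u$, and either $\rho_u(q)=\infty$ or $\rho_u(q)>\rho_u(p)$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:I_loses}
Player I has no winning strategy in $G$.
\end{lem}
\begin{proof}
Suppose that the real $x$ is a winning strategy for I, and let $p$ be its first move. For $q<\om$, let $u_q$ be the real of the run in which I follows $x$, and II plays $q$ followed by $b=x$. There are a recursive function $i$ and an integer $j$ such that for all $q$,
\[ F_{i(q)}(x)=u_q\quad\text{and}\quad F_j(u_q)=x. \]
Here $F_{i(q)}$ computes the run, and $F_j$ is the map $a\oplus b\mapsto b$.

Since I wins each of these runs, $p$ is sound at $u_q$ for every $q$. By Lemma \ref{lem:transfer}, the program $g(q)=t(p,j,i(q))$ is sound at $x$, and $\rho_x(g(q))\geq\rho_{u_q}(p)$. The function $g$ is recursive. Let $r$ be the program which runs all the programs $g(q)$ in parallel and returns the first output it finds. Then $r$ is sound at $x$, and it halts whenever some $g(q)$ does. So
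\begin{equation}\label{eqn:union}
\rho_x(r)\geq\rho_{u_q}(p)\quad\text{for all }q<\om.
\end{equation}

Let $r'$ be obtained from $r$ by Lemma \ref{lem:one_more}. By the recursion theorem, there is a program $q$ which computes the same partial function as $t(r',i(q),j)$, for all oracles. By Lemma \ref{lem:transfer}, $q$ is sound at $u_q$ and
\[ \rho_{u_q}(q)\geq\rho_x(r'). \]
By the choice of $r'$ and line (\ref{eqn:union}), either $\rho_{u_q}(q)=\infty$ or $\rho_{u_q}(q)>\rho_{u_q}(p)$. So II wins the run in which she plays $q$ followed by $x$, a contradiction.
\end{proof}

\begin{lem}[Effective improvement]\label{lem:improve}
There are a real $z$ and a total function $f:\om\to\om$, recursive in $z$, with the following property. Let $y\in\RR$ and $x=z\oplus y$, and let $s$ be sound at $x$. Then $f(s)$ is sound at $x$, and either $\rho_x(f(s))=\infty$ or $\rho_x(f(s))>\rho_x(s)$.
\end{lem}
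\begin{proof}
By $\AD$ and Lemma \ref{lem:I_loses}, II has a winning strategy $z$ in $G$. Let $q(p)$ be its reply to the first move $p$. So $p\mapsto q(p)$ is recursive in $z$.

For $x=z\oplus y$ and $p<\om$, let $u_{p,x}$ be the real of the run in which II follows $z$, and I plays $p$ followed by $a=x$. There are a recursive function $i$ and an integer $j$, independent of $y$, such that
\[ F_{i(p)}(x)=u_{p,x}\quad\text{and}\quad F_j(u_{p,x})=x. \]
This time $F_{i(p)}$ reads $z$ from $x$ and computes the run, and $F_j$ is the map $a\oplus b\mapsto a$. By the recursion theorem with a parameter, there is a recursive function $s\mapsto p_s$ such that $p_s$ computes the same partial function as $t(s,i(p_s),j)$, for all oracles. Define
\[ f(s)=t(q(p_s),j,i(p_s)). \]
This function is total and recursive in $z$, and does not depend on $y$.

Suppose that $s$ is sound at $x=z\oplus y$, and let $u=u_{p_s,x}$. By Lemma \ref{lem:transfer}, $p_s$ is sound at $u$ and $\rho_u(p_s)\geq\rho_x(s)$. Since II wins this run, $q(p_s)$ is sound at $u$, and its reach at $u$ is either $\infty$ or greater than $\rho_x(s)$. A second application of Lemma \ref{lem:transfer}, from $u$ back to $x$, gives the same for $f(s)$ at $x$.
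\end{proof}

\section{Selection and coding}\label{sec:selection}

We now apply Lemma \ref{lem:improve} recursively along the norm.

\begin{tm}[Selection]\label{tm:selection}
Let $\varphi$ be a norm and $Z$ be a selection problem for $\varphi$. Then there are a real $z$ and a program $r$ such that for every $y\in\RR$, letting $x=z\oplus y$, and for every $x$-name $n$:
\begin{enumerate}
\item\label{item:halts} $r^x(n)$ is defined iff $Z(x,|n|_x)$ has an element $v\lepr x$, and
\item\label{item:correct} if $r^x(n)=e$ then $F_e(x)\in Z(x,|n|_x)$.
\end{enumerate}
\end{tm}
\begin{proof}
Let $z,f$ be as in Lemma \ref{lem:improve}. A machine whose first oracle is $z\oplus y$ can compute $f$, by a procedure independent of $y$. So by the recursion theorem there is a program $r$ which, on input $n$, computes the program $f(r|n)$ and then runs it on $n$ with the same oracles. That is, for all $x=z\oplus y$ and all $x$-names $n$,
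\begin{equation}\label{eqn:fixed_point}
r^x(n)\simeq f(r|n)^x(n).
\end{equation}

Fix $x=z\oplus y$. We prove \ref{item:halts} and \ref{item:correct} by induction on $\xi=|n|_x$. Let $s=r|n$. By Lemma \ref{lem:cut}, $s^x$ agrees with $r^x$ on the names of value less than $\xi$, and is undefined on all other names. So by the inductive hypothesis, $s$ is sound at $x$ and $\rho_x(s)\geq\xi$. Therefore $f(s)$ is sound at $x$ and $\rho_x(f(s))>\xi$.

By line (\ref{eqn:fixed_point}), the soundness of $f(s)$ gives \ref{item:correct}, and hence the forward direction of \ref{item:halts}. Conversely, if $Z(x,\xi)$ has an element $v\lepr x$, then $\xi\in T_x$. As $\rho_x(f(s))>\xi$, the computation $f(s)^x(n)$ halts, and so $r^x(n)$ is defined.
\end{proof}

\begin{rem}
The Coding Lemma for choice sets follows by one projection. Given sets $Z_\xi\subseteq\RR$ for $\xi\in\mathrm{rg}(\varphi)$, apply the theorem with $Z(x,\xi)=Z_\xi$, and let
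\[ C_\xi=\{F_e(x)\mid\exists y\,\exists n\,[x=z\oplus y,\ n\text{ is an }x\text{-name of value }\xi,\text{ and }r^x(n)=e]\}. \]
Then $C_\xi\subseteq Z_\xi$. If $v\in Z_\xi$ and $\varphi(w)=\xi$, then $y=w\oplus v$ shows that $C_\xi\neq\emptyset$. Moreover, $C_\xi$ is $\Sigma^1_1(z)$ relative to the restriction of the prewellordering to values $\leq\xi$ and the set $\varphi^{-1}[\{\xi\}]$, by one definition for all $\xi$. So we also recover the uniform version.
\end{rem}

For sets of ordinals the reals to be selected are recursive, so no projection is needed.

\begin{tm}[Decision]\label{tm:decision}
Let $\varphi:P\to\gamma$ be a norm. For each real $x$ let $B_x\subseteq\gamma^{<\om}$, with $B_x=B_{x'}$ whenever $x\eqpr x'$. Then there are a real $z$ and a program $d$ with the following property. Let $x=z\oplus y$, let $n_0,\ldots,n_{k-1}$ be $x$-names, where $k\geq1$, and let $\eta=\max_{i<k}|n_i|_x$. Then $d$ halts on input $\left<n_0,\ldots,n_{k-1}\right>$ with the oracles $x$ and $D_{x,\eta}$, and it accepts iff
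\[ (|n_0|_x,\ldots,|n_{k-1}|_x)\in B_x. \]
\end{tm}
\begin{proof}
Wellorder the nonempty elements of $\gamma^{<\om}$, first by maximum, then by length, and then lexicographically. Regard each real $w$ as a code for a tuple $(w_0,\ldots,w_{l-1})$ of reals, where $l=w(0)+1$ and the rest of $w$ interleaves the $w_i$. If all the $w_i$ are in $P$, let $\psi(w)$ be the rank of $(\varphi(w_0),\ldots,\varphi(w_{l-1}))$ in our wellordering. This defines a norm $\psi$.

Let the only element of $Z(x,\xi)$ be the constant real $1$ if the sequence of rank $\xi$ is in $B_x$, and the constant real $0$ otherwise. Let $z,r$ be given by Theorem \ref{tm:selection} for $\psi$ and $Z$. The constant reals are primitive recursive, so $r$ halts on every name for $\psi$.

From $n_0,\ldots,n_{k-1}$, the program $d$ computes $n$ such that $F_n(x)$ codes the tuple $(F_{n_0}(x),\ldots,F_{n_{k-1}}(x))$. It simulates $r$ on input $n$, obtains an output $e$, and accepts iff $F_e(x)(0)=1$. It remains to see that $d$ can answer the questions asked by $r$, which have the form
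\[ \text{``is }\psi(F_m(x))\leq\psi(F_{m'}(x))\leq\psi(F_n(x))\text{?''} \]
Using $x$, it finds the lengths of the tuples coded by $F_m(x)$ and $F_{m'}(x)$, and indices for their coordinates. Using $D_{x,\eta}$, it checks whether all these coordinates are in $P$ and have $\varphi$-value $\leq\eta$. If not, the answer is no, since sequences are ordered first by maximum. If so, $D_{x,\eta}$ gives all comparisons among the coordinates of the three tuples, and these determine the answer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Apply Theorem \ref{tm:decision} with $B_x=B$, to get $z$ and $d$. For $\vec w\in\RR^k$ let $x(\vec w)=z\oplus y$, where $y$ interleaves $w_0,\ldots,w_{k-1}$. Fix $n_0,\ldots,n_{k-1}$ such that $F_{n_i}(x(\vec w))=w_i$ for all $\vec w$. For $j<k$ let
\[ P_j=\{\vec w\mid w_i\leq^*_\varphi w_j\text{ for all }i<k\}. \]
So $P_j$ consists of those $\vec w\in P^k$ whose largest value is $\varphi(w_j)$, and $P^k=\bigcup_{j<k}P_j$.

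Let $\vec w\in P_j$ and $x=x(\vec w)$. Then $\vec w\in\Code_\varphi(B)$ iff there is a finite accepting computation of $d$ on input $\left<n_0,\ldots,n_{k-1}\right>$ in which all the answers agree with the oracles $x$ and $D_{x,\varphi(w_j)}$. There are only countably many finite computations, and each asks finitely many questions. Agreement with $x$ is a clopen condition on $\vec w$. For the other oracle, let $u=F_m(x)$ and $v=F_{m'}(x)$. Since $w_j\in P$, we have
\begin{align*}
(m,m')\in D_{x,\varphi(w_j)}&\iff u\leq^*_\varphi v\text{ and }v\leq^*_\varphi w_j,\\
(m,m')\notin D_{x,\varphi(w_j)}&\iff v<^*_\varphi u\text{ or }w_j<^*_\varphi v.
\end{align*}
Here $u$ and $v$ are continuous functions of $\vec w$. Distribute the finitely many disjunctions in each computation, intersect with $P_j$, and take the union over $j$ and over all accepting computations. This expresses $\Code_\varphi(B)$ in the required form.
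\end{proof}

\begin{rem}
The proof of Theorem \ref{tm:main} uses the determinacy of a single game. Its payoff set is in the $\sigma$-algebra generated by the open sets and the continuous preimages of $\leq^*_\varphi$ and $\Code_\varphi(B)$. So, for example, $\mathsf{ZFC}$ together with projective determinacy proves the conclusion whenever these two sets are projective.
\end{rem}

\section{Coding in Martin classes}\label{sec:martin_classes}

Martin classes, also called envelopes, contain the norms of the scales which produce the next Suslin cardinal; see \cite[\S3]{jackson} and \cite{jss}. In general they are not closed under real quantifiers, and then the usual Coding Lemma does not apply to them.

\begin{dfn}
Let $\Delta$ be a pointclass closed under complements and countable unions, and let $\kappa$ be an infinite ordinal. The \emph{Martin class} $\Lambda(\Delta,\kappa)$ consists of those $A\subseteq\RR^k$ for which there is a sequence $\left<A_\alpha\right>_{\alpha<\kappa}$ of sets in $\Delta$ such that for every countable $\sigma\subseteq\RR^k$, there is $\alpha<\kappa$ with $A\cap\sigma=A_\alpha\cap\sigma$.
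\end{dfn}

\begin{tm}\label{tm:martin_class}
Let $\Lambda=\Lambda(\Delta,\kappa)$. If $\varphi:P\to\gamma$ is a norm with ${\leq^*_\varphi}\in\Lambda$, then $\Code_\varphi(B)\in\Lambda$ for every $B\subseteq\gamma^k$. Moreover, $\delta(\Lambda)$ is a cardinal.
\end{tm}
\begin{proof}
We have $u<^*_\varphi v$ iff $u\leq^*_\varphi u$ and not $v\leq^*_\varphi u$. So by Theorem \ref{tm:main}, $\Code_\varphi(B)$ is given by a countable Boolean expression in clopen sets and sets $f_i^{-1}[\leq^*_\varphi]$, for some sequence $\left<f_i\right>_{i<\om}$ of continuous maps.

Let $\left<A_\alpha\right>_{\alpha<\kappa}$ witness that ${\leq^*_\varphi}\in\Lambda$. Let $A'_\alpha$ be the value of the same expression with $A_\alpha$ in place of $\leq^*_\varphi$. Then $A'_\alpha\in\Delta$. Given a countable $\sigma\subseteq\RR^k$, take $\alpha$ such that $A_\alpha$ agrees with $\leq^*_\varphi$ on the countable set $\bigcup_{i<\om}f_i[\sigma]$. Then $A'_\alpha\cap\sigma=\Code_\varphi(B)\cap\sigma$. This proves the first statement. The second follows as in Corollary \ref{cor:cardinal}.
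\end{proof}

\begin{rem}
Work in the setting of Jackson, Sargsyan and Steel \cite[\S3]{jss}. So $\AD^+$ holds, $\kappa$ is a limit of Suslin cardinals with $\mathrm{cof}(\kappa)>\om$, $\Delta$ is the class of sets which are $\alpha$-Suslin for some $\alpha<\kappa$, and $\lambda$ is the next Suslin cardinal. The arguments there give $\lambda\leq\delta(\Lambda)\leq\lambda^+$. When the $\kappa$-Suslin sets are closed under $\forall^\RR$, they also give that $\Lambda$ is closed under real quantifiers and that $\delta(\Lambda)=\lambda$.

Without that closure hypothesis, Theorem \ref{tm:martin_class} shows that every bounded subset of $\lambda$ is in $\Lambda$ in the codes, and that $\delta(\Lambda)$ is either $\lambda$ or $\lambda^+$. Our argument does not decide between these two values.
\end{rem}

\section{The ultrapower by the cone measure}\label{sec:cone}

We finish with an application in which the set $B_x$ of Theorem \ref{tm:decision} really varies with $x$. In this section we assume $\DC$, and $\mathbf d$ ranges over the Turing degrees. Let $\om_n^{\mathbf d}$ be the $n$th $\mathbf d$-admissible ordinal above $\om$, and let $\alpha_{\mathbf d}=\sup_{n}\om_n^{\mathbf d}$.

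We use the following classical facts; see \cite{kechris} for background. The first $\om$ uniform indiscernibles $u_1,u_2,\ldots$ have supremum $\om_\om$. Each ordinal below $\om_\om$ has the form $\tau^{L[a]}(u_1,\ldots,u_n)$, for a real $a$ and a term $\tau$. Each $\bP^1_2$ set is the projection of a tree on $\om\times\om_\om$. If $\mathbf d$ computes $a^\#$, then each $\om_n^{\mathbf d}$ is a Silver indiscernible for $L[a]$.

\begin{tm}
Let $\mathbf d\mapsto S_{\mathbf d}$ assign a countable subset of $\om_\om$ to each degree, so that each $\xi<\om_\om$ is in $S_{\mathbf d}$ for a cone of $\mathbf d$. Then there is a function $\mathbf d\mapsto\xi_{\mathbf d}\in S_{\mathbf d}$, defined on a cone, which is not constant on any cone. In other words, if $j$ is the ultrapower map for the cone measure, then $j[\om_\om]$ is not represented by a function whose values are countable sets.
\end{tm}
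\begin{proof}
Suppose that every such function is constant on a cone.

\begin{clm}
$\ot(S_{\mathbf d})\leq\alpha_{\mathbf d}$ for a cone of $\mathbf d$.
\end{clm}
\begin{proof}
Otherwise $\ot(S_{\mathbf d})>\alpha_{\mathbf d}$ on a cone, and the $\alpha_{\mathbf d}$th element of $S_{\mathbf d}$ has a constant value $\zeta<\om_\om$ on a cone. Given $\xi=\tau^{L[a]}(u_1,\ldots,u_n)$, let
\[ g(\mathbf d)=\tau^{L[a]}(\om_1^{\mathbf d},\ldots,\om_n^{\mathbf d}), \]
for $\mathbf d$ computing $a^\#$. Then $g(\mathbf d)<\om_{n+1}^{\mathbf d}<\alpha_{\mathbf d}$. So the $g(\mathbf d)$th element of $S_{\mathbf d}$ has a constant value $h(\xi)<\zeta$ on a cone. Two such representations, using reals $a$ and $b$, can be compared by indiscernibility in $L[a\oplus b]$. This shows that $h(\xi)$ depends only on $\xi$, and that $h$ is strictly increasing. But there is no strictly increasing map from $\om_\om$ into $\zeta$.
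\end{proof}

Let $K$ be a $\bP^1_2$ set which is not $\bS^1_2$, and let $T$ be a tree on $\om\times\om_\om$ with $p[T]=K$. If $\ot(S_{\mathbf d})\leq\alpha_{\mathbf d}$, let $T_{\mathbf d}$ be the tree on $\om\times\alpha_{\mathbf d}$ obtained by restricting $T$ to $S_{\mathbf d}$ and collapsing the ordinals. Otherwise let $T_{\mathbf d}=\emptyset$. Then $p[T_{\mathbf d}]\subseteq K$ for all $\mathbf d$. By the claim and the countable completeness of the cone measure, each $a\in K$ is in $p[T_{\mathbf d}]$ for a cone of $\mathbf d$.

Let $P$ be the set of reals $\left<k,e\right>^\frown v$ such that the $e$th Turing machine, with the $k$th hyperjump of $v$ as oracle, computes a wellordering of a subset of $\om$. Let $\varphi$ assign its order type. The relations $\leq^*_\varphi$ and $<^*_\varphi$ are $\Delta^1_2$, and the values of the $x$-names are exactly the ordinals below $\alpha_{\deg(x)}$. Let $B_x$ be $T_{\deg(x)}$, with each node written as a sequence of ordinals by interleaving its two coordinates.

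Let $z,d$ be given by Theorem \ref{tm:decision}. Then $a\in K$ iff there are $x$ of the form $z\oplus y$ and $x$-names $l_0,m_0,l_1,m_1,\ldots$ such that for all $k<\om$,
\[ |l_k|_x=a(k)\quad\text{and}\quad d\text{ accepts }\left<l_0,m_0,\ldots,l_k,m_k\right>, \]
where $d$ uses the oracles specified in that theorem. These oracles are uniformly $\Delta^1_2$ in $x$ and the input. So $K$ is $\Sigma^1_2(z)$, a contradiction.
\end{proof}

\end{document}
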